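\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\nrd}{{\rm nrd}}
\newcommand{\trd}{{\rm trd}}

\begin{document}

\title[Finding representations in polynomial time]{Finding representations by
positive-definite quadratic forms in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of finding an integer solution of $Q(x) = n$, where
both the positive-definite quadratic form $Q$ and the integer $n$ are part of
the input. Let $D$ be the discriminant of $Q$. If $Q$ has at least five
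variables, or has four variables and no anisotropic primes, it is known that
every locally represented $n$ larger than a power of $D$ is represented. We
prove that once $n$ exceeds a fixed power of $D$, a representation can be found
in expected polynomial time, given the factorization of $D$. One may also
prescribe the direction of the solution and its residue class. For forms in
sufficiently many variables we reach the optimal range $n \gg D$. The problem
is NP-hard in the range $n \geq D^{\theta}$ for every $\theta < 1$.

The algorithm never factors $n$. Its analysis uses the half-dimensional sieve
and the recently obtained zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Lagrange's four-square theorem of 1770 was the first of many results saying
that a positive-definite quadratic form in enough variables represents
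essentially every integer that congruences allow. In 1926, Kloosterman
\cite{Kloosterman} treated diagonal forms in four variables, and in 1929
Tartakowsky treated all forms in five or more variables. Explicit versions of
these results lie behind the 290-Theorem of Bhargava and Hanke \cite{BH} and
the 451-Theorem of Rouse \cite{Rouse}.

Let $Q(x) = \frac{1}{2} x^{T} A x$ be a positive-definite, integer-valued form
in $r$ variables, with discriminant $D = \det A$. A positive integer $n$ is
\emph{locally represented} if $Q(x) = n$ can be solved over $\Z_{p}$ for every
prime $p$. In 1960, Watson \cite{Watson} determined how large $n$ must be when
there are many variables (see also \cite{BD}).

\begin{thmnonum}[Watson]
If $r \geq 10$, then $Q$ represents every locally represented $n \gg_{r} D$.
If $5 \leq r \leq 9$, the same holds with a fixed power of $D$ in place of $D$.
\end{thmnonum}

The linear bound cannot be improved. For odd $a \geq 3$, the integer $a - 2$ is
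locally represented by $2x_{1}^{2} + \cdots + 2x_{r-1}^{2} + ax_{r}^{2}$, but is
not represented. In four variables, Rouse \cite{Rouse} used Rankin--Selberg
$L$-functions to prove the following.

\begin{thmnonum}[Rouse]
If $r = 4$ and $D$ is a fundamental discriminant, then $Q$ represents every
locally represented $n \gg_{\epsilon} D^{2+\epsilon}$.
\end{thmnonum}

These theorems are proven by counting solutions, and they do not say how to
find one. In this paper we ask for an algorithm whose running time is
polynomial in the number of digits of $n$ and of the coefficients of $Q$. We
allow \emph{Las Vegas} algorithms, which make random choices but always return
a correct answer.

Rabin and Shallit \cite{RS} gave such an algorithm for the sum of four squares
in 1986. Rational solutions of quadratic equations can also be found quickly
when the relevant factorizations are known (see \cite{CR} and \cite{Simon}).
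However, a rational solution only leads to an integer solution for \emph{some}
form in the genus of $Q$, and the number of such forms can be a power of $D$.

Integer solutions for forms of large discriminant have been studied for special
forms attached to quaternion algebras, because of their uses in cryptography
and quantum computing. The algorithms of Petit, Lauter and Quisquater
\cite{PLQ}, of Kohel, Lauter, Petit and Tignol \cite{KLPT}, of Ross and
Selinger \cite{RoSe}, and of Sardari \cite{Sardari} depend on unproven
hypotheses about the values of quadratic polynomials. Wesolowski \cite{Wes}
analyzed a version of \cite{KLPT} under the Generalized Riemann Hypothesis, for
suitable very large $n$. We know of no earlier polynomial-time algorithm for a
general form $Q$.

We can now state our first main result. A prime $p$ is \emph{anisotropic} if
$Q$ has no nontrivial zero over $\Q_{p}$. There are no such primes if
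$r \geq 5$, or if $r = 4$ and $D$ is a fundamental discriminant. So the next
theorem covers all of the forms in the two theorems above.

\begin{thm}
\label{main}
There is an absolute constant $C$ so that for each fixed $r \geq 4$, a Las
Vegas algorithm solves the following problem in expected polynomial time. Given
a positive-definite, integer-valued form $Q$ in $r$ variables with no
anisotropic primes, the factorization of its discriminant $D$, and a locally
represented integer
\[
  n \gg_{r} D^{C},
\]
find $x \in \Z^{r}$ with $Q(x) = n$.
\end{thm}

\begin{rem}
The factorization of $D$ cannot be omitted unless integers can be factored in
expected polynomial time. Indeed, a representation of $n$ by
$x^{2} + N(y_{1}^{2} + \cdots + y_{4}^{2})$ gives a square root of $n$ modulo
$N$.
\end{rem}

With more variables, we obtain the whole of Watson's range.

\begin{thm}
\label{linear}
There is an absolute constant $r_{0}$ so that for each fixed $r \geq r_{0}$,
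Theorem~\ref{main} holds for all locally represented $n \gg_{r} D$.
\end{thm}

Below this range, a representation is hard to find even when one exists. This
is an easy consequence of a theorem of Manders and Adleman \cite{MA}.

\begin{prop}
\label{hard}
Fix $r \geq 6$ and $\theta < 1$. It is NP-hard to decide whether a
positive-definite form in $r$ variables represents $n$, even if the
factorization of $D$ is given and $n \geq D^{\theta}$.
\end{prop}

Thus for $r \geq r_{0}$, the exponent $1$ is the exact threshold both for the
existence of representations and, unless ${\rm NP} = {\rm RP}$, for finding
them.

Theorems~\ref{main} and \ref{linear} follow from a constructive form of strong
approximation, in which anisotropic primes are allowed. We write
$|x| = \sqrt{Q(x)}$.

\begin{thm}
\label{strong}
There is an absolute constant $C$ so that for each fixed $r \geq 4$, there is a
Las Vegas algorithm with the following input:
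\begin{itemize}
\item a positive-definite, integer-valued form $Q$ in $r$ variables, with
discriminant $D$ and with $\nu$ anisotropic primes;
\item a positive multiple $q$ of $2D$, together with its factorization, and a
vector $a \in \Z^{r}$ with $\gcd(a_{1}, \ldots, a_{r}, q) = 1$;
\item a nonzero vector $\xi \in \Z^{r}$ and a rational number
$0 < \epsilon \leq 1$;
\item an integer $n \equiv Q(a) \pmod{q^{4}}$ with
$n \gg_{r} (2^{\nu^{2}} q/\epsilon)^{C}$.
\end{itemize}
It returns $x \in \Z^{r}$ with
\[
  Q(x) = n, \qquad x \equiv a \pmod{q}, \qquad
  \left| \frac{x}{\sqrt{n}} - \frac{\xi}{|\xi|} \right| \leq \epsilon.
\]
Its expected running time is polynomial in $2^{\nu}$ and the length of the
input.
\end{thm}

As a consequence, the universality theorems mentioned above become
constructive for forms in four or more variables.

\begin{cor}
\label{fixed}
For each fixed positive-definite, integer-valued form $Q$ in at least four
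variables, a representation of any integer represented by $Q$ can be found in
expected polynomial time.
\end{cor}

\begin{rem}
Our proofs use the zero-free half-plane for Dirichlet $L$-functions from the
2026 preprint \cite{QRH}, which is stated in Section~\ref{back}. We have not
computed $C$ or $r_{0}$, and $C$ is much larger than the exponent in Rouse's
theorem. Our method needs four variables. In particular, it does not settle
Kaplansky's conjecture on three ternary forms, which is assumed in the
451-Theorem.
\end{rem}

We now describe the method. We first find a plane $P$ on which $Q$ is a
multiple of the norm form of an imaginary quadratic field $K$ with tiny
discriminant. Write $x = s + y$ with $s \in P$ and $y \in P^{\perp}$. As in
\cite{PLQ}, \cite{KLPT} and \cite{RoSe}, we choose $y$ close to the target and
try to recognize what is left as a norm from $K$. This requires factoring a
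value $F$ of a quadratic polynomial in two variables.

We do not wait for $F$ to be prime. Instead, we first choose a random factored
integer of size up to nearly $\sqrt{n}$, force it to divide $F$, and test
whether the cofactor is prime. This reaches almost every value of $F$ that has
a prime factor slightly larger than $\sqrt{n}$. Chebyshev's method (see
\cite{Hooley}) and the half-dimensional sieve \cite{IwHalf} show that many of
these values are norms.

This produces a rational solution with the correct $y$, but it gives no control
over the direction of $s$ inside $P$. We correct $s$ by a rational rotation of
a three-dimensional space containing $P$, which we find by solving a second
equation of the same kind. The denominator of the rotation is fixed in advance,
and the first solution is made divisible by it. A related correction is used
for Ramanujan graphs by Carvalho Pinto and Petit \cite{CPP}.

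The paper is organized as follows. Section~\ref{back} collects the results we
quote. In Section~\ref{sieve} we solve the equation with $y$ prescribed, and in
Section~\ref{frames} we construct the plane $P$. We prove Theorem~\ref{strong}
in Section~\ref{pfofstrong}, and the remaining results in
Section~\ref{pfofmain}.

\section{Background and notation}
\label{back}

A lattice is a free $\Z$-module $\Lambda$ with a positive-definite,
integer-valued quadratic form $Q$. We put $B(x,y) = Q(x+y) - Q(x) - Q(y)$, and
$D(\Lambda)$ is the determinant of $B$. We write
$\Lambda_{p} = \Lambda \otimes \Z_{p}$. If $J$ is a sublattice, the
discriminant of its orthogonal complement in $\Lambda$ divides
$D(\Lambda) D(J)$. The \emph{content} of a form is the greatest common divisor
of its values. It divides the discriminant.

The rank $r$ is fixed. We measure sizes by a parameter $Z \geq 3$, and call a
quantity \emph{small} if it is $\ll_{r} Z^{O(1)}$, where the exponent is an
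absolute constant. In two of our proofs we take $Z = n^{1/C}$, with $C$ a large
absolute constant that is chosen last. There we may assume that $n$ is so large
that $\log n \leq (\log Z)^{2}$. An integer is \emph{factored} if we know its
prime factorization. Unless another bound is stated, ``we can find'' means
``a Las Vegas algorithm finds in expected polynomial time.'' A $p$-adic or real
number is \emph{given} if we can compute it to any required precision.

We use standard algorithms for primality testing, square roots modulo primes,
lattice reduction, and the arithmetic of ideals in imaginary quadratic fields
\cite{AKS, Cohen}. A reduced basis $b_{i}$ of $\Lambda$ satisfies
$\prod Q(b_{i}) \ll_{r} D(\Lambda)$, so a lattice with small discriminant has a
small Gram matrix. We can also find a rational point on a solvable diagonal
conic with factored coefficients \cite{CR, Simon}, and a uniformly random
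factored integer in $(x/2, x]$ \cite{Bach}. Finally, we can decide whether
$Q(x) \equiv t \pmod{p^{k}}$ has a solution, or a primitive solution, and find
one if it does \cite{DH}.

\begin{lem}
\label{hensel}
Let $k = \ord_{p} D(\Lambda)$, let
$x \in \Lambda_{p} \setminus p^{j+1} \Lambda_{p}$, and let $i > j + k$. If
$t \equiv Q(x) \pmod{p^{2i}}$, there is an
$x' \equiv x \pmod{p^{i} \Lambda_{p}}$ with $Q(x') = t$.
\end{lem}
\begin{proof}
Some basis vector $f$ has $b = \ord_{p} B(x,f) \leq j + k < i$. The polynomial
$p^{-i-b}(Q(x + p^{i} w f) - Q(x))$ in $w$ has coefficients in $\Z_{p}$ and has
degree one modulo $p$. Hence it takes every value in $\Z_{p}$.
\end{proof}

In particular, if $\Lambda_{p}$ is isotropic, it primitively represents every
multiple of $p^{2k+2}$. Also, every class of
$\Q_{p}^{\times}/(\Q_{p}^{\times})^{2}$ that is represented by
$\Lambda \otimes \Q_{p}$ contains a value $Q(x)$ with $x \in \Lambda_{p}$ and
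$\ord_{p} Q(x) \leq 2k+3$.

Next, we state our analytic inputs.

\begin{thmnonum}[\cite{QRH}, Theorem 1.1]
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thmnonum}

By the explicit formula (see Chapter 5 of \cite{IK}), it follows that for every
character $\psi$ modulo $m$ and every $x \geq 2$,
\begin{equation}
\label{pnt}
  \sum_{p \leq x} \psi(p) \log p = \delta_{\psi} x
  + O\left(x^{7/8} \log^{2}(mx)\right).
\end{equation}
Here $\delta_{\psi}$ is $1$ if $\psi$ is principal and $0$ otherwise.

Let $f$ be a primitive positive-definite binary form with $b^{2} - 4ac =
-\Delta$. There is an absolute constant $C_{0}$ so that
\begin{equation}
\label{cheb}
  \#\{ p \leq x : f \text{ represents } p \} \gg \frac{x}{h(-\Delta) \log x}
  \quad \text{ for } x \geq \Delta^{C_{0}}.
\end{equation}
This is the Chebotarev theorem of Thorner and Zaman \cite{TZ}, applied to the
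ring class field. Their formula has a term for a possible exceptional zero of a
real ring class character. That term is negligible, since the $L$-function of
such a character is a product of two Dirichlet $L$-functions.

Finally, we need the sieve in dimension $1/2$. Let $\mathcal{A}$ be a finite
sequence of integers with non-negative weights, and let $\mathcal{P}$ be a set
of primes. For squarefree $m$ composed of primes in $\mathcal{P}$, write the
total weight of the multiples of $m$ as $g(m) X_{0} + E_{m}$, where $g$ is
multiplicative and $0 \leq g(p) < 1$. Let $\mathcal{S}(\mathcal{A}, v)$ be the
total weight of the terms with no prime factor $p < v$ in $\mathcal{P}$, and
put $V(v) = \prod_{p \in \mathcal{P}, \, p < v} (1 - g(p))$.

\begin{thmnonum}[\cite{IwRosser}, Theorem 1]
Suppose that $\kappa \geq 2$ and
\begin{equation}
\label{dimension}
  \frac{V(u)}{V(v)} \leq \left(\frac{\log v}{\log u}\right)^{1/2}
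  \left(1 + \frac{\kappa}{\log u}\right) \quad \text{ for all } v > u \geq 2.
\end{equation}
Let $Y = v^{\sigma}$ with $1 \leq \sigma \leq 2$. Then
\begin{align*}
  \mathcal{S}(\mathcal{A}, v) &\leq X_{0} V(v)
  \sqrt{\frac{e^{\gamma}}{\pi \sigma}} \, (2 + \eta) + \sum_{m < Y} |E_{m}|,\\
  \mathcal{S}(\mathcal{A}, v) &\geq X_{0} V(v)
  \sqrt{\frac{e^{\gamma}}{\pi \sigma}}
  \left(\log\left(2\sigma - 1 + 2\sqrt{\sigma^{2} - \sigma}\right) - \eta\right)
  - \sum_{m < Y} |E_{m}|,
\end{align*}
where $\gamma$ is Euler's constant and
$\eta \ll e^{\sqrt{\kappa}} (\log Y)^{-1/3}$.
\end{thmnonum}

\section{Norm equations and the half-dimensional sieve}
\label{sieve}

In this section $d \equiv 3 \pmod{8}$ is a prime and $K = \Q(\sqrt{-d})$. Let
$O$ be the ring of integers of $K$, let $\Nm$ be the norm, and let $\chi$ be
the quadratic character. The prime $2$ is inert in $K$. The class number $h$ is
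odd and less than $d$.

We first dispose of the class group. Multipliers that cover all ideal classes
are also used in \cite{Wes}.

\begin{lem}
\label{multiplier}
Suppose that $(\log d)^{2} \ll \log Z$, and let $N$ be a positive integer with
$\log N \ll (\log Z)^{2}$. In expected time polynomial in $d$ and $\log Z$, we
can find a small product $U$ of distinct split primes not dividing $N$, such
that every ideal class of $K$ contains an ideal of norm $U$.
\end{lem}
\begin{proof}
We use the argument of Erd\H{o}s and R\'enyi \cite{ER}. Suppose that a subset
$\mathcal{H}$ of the class group omits a proportion $\beta$ of it. By
averaging, $\mathcal{H} \cup g\mathcal{H}$ omits a proportion at most
$\beta^{2}$ for some $g$. Starting from $\beta = 1 - 1/h$, we find by
exhaustive search $k \ll \log d$ classes $g_{1}, \ldots, g_{k}$ whose subset
products cover the group.

Since $h$ is odd, \eqref{cheb} gives distinct split primes
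$p_{i} \leq (d \log Z)^{O(1)}$, not dividing $N$, and prime ideals
$\mathfrak{p}_{i}$ above them with $[\mathfrak{p}_{i}]^{2} = g_{i}$. Replacing
$\overline{\mathfrak{p}}_{i}$ by $\mathfrak{p}_{i}$ in a product multiplies its
class by $g_{i}$. So $U = \prod p_{i}$ has the required property, and
$\log U \ll (\log d)(\log d + \log\log Z) \ll \log Z$.
\end{proof}

Let $c$ be a positive integer. Let $M$ be a lattice of rank at most $r$ that
contains nonzero orthogonal vectors $f_{1}$ and $f_{2}$, and put
$A_{i} = Q(f_{i})$. We extend $Q$ to $O \oplus M$ by
\[
  Q(s + y) = c \, \Nm(s) + Q(y).
\]
Let $R$ be a factored multiple of $2dcA_{1}A_{2}$. We assume that $R$ is at
least $\exp((\log d)^{2})$, and at least the sum of the lengths of the vectors
in a given basis of $M$.

The next result finds a solution of $Q(s+y) = n$ in which $y$ is prescribed at
finitely many places, and $s$ is prescribed up to units at the finite ones.

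\begin{prop}
\label{core}
There is an absolute constant $C_{1}$ with the following property. Let
$n \gg_{r} R^{C_{1}}$ be an integer. Suppose that for each prime $p \mid R$ we
are given $s_{p} + y_{p} \in R^{-1}(O_{p} \oplus M_{p})$ with
\[
  Q(s_{p} + y_{p}) = n \quad \text{ and } \quad
  \ord_{p} \Nm(s_{p}) \leq \ord_{p} R.
\]
Suppose that we are also given $y_{\infty} \in M \otimes \R$ with
$|y_{\infty}| \leq (1 - 1/R) \sqrt{n}$. Then, in expected time polynomial in
$d$ and $\log n$, we can find $s + y \in R^{-1}(O \oplus M)$ with
$Q(s+y) = n$, with $|y - y_{\infty}| \leq \sqrt{n}/R$, and with
\[
  s \in s_{p} O_{p}^{\times} \quad \text{ and } \quad y - y_{p} \in R M_{p}
  \quad \text{ for all } p \mid R.
\]
\end{prop}

We begin the proof by reducing it to a statement about one polynomial. We may
multiply all vectors by $R$, replace $n$ by $R^{2} n$, and replace $R$ by
$R^{3}$. It is therefore enough to assume that the local solutions lie in
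$O_{p} \oplus M_{p}$, and to find a solution in $O \oplus M$.

Put $Z = n^{1/C_{1}}$, and take $U$ from Lemma~\ref{multiplier} with $N = nR$.
For each $p \mid U$, choose $s_{p} \in O_{p}$ with $\ord_{p} \Nm(s_{p}) = 1$.
The unimodular lattice $\Z_{p} f_{1} + \Z_{p} f_{2}$ represents the unit
$n - c \, \Nm(s_{p})$, say by $y_{p}$.

Let $S = (RU)^{5}$. This is small, so $S \leq n^{1/10000}$ if $C_{1}$ is large.
Choose $y_{0} \in M$ with $y_{0} \equiv y_{p} \pmod{S M_{p}}$ for all
$p \mid RU$ and with $|y_{0} - y_{\infty}| \leq SR$. Put
$X = \lceil n^{0.499} \rceil$, and for integers $0 \leq z, w < X$ let
\[
  y = y_{0} + S(z f_{1} + w f_{2}).
\]
Then $|y - y_{\infty}| \leq SR + 2SX\sqrt{R} \leq \sqrt{n}/(2R)$, and so
$Q(y) < n$. For $p \mid RU$ we have
\begin{equation}
\label{localnorm}
  \frac{n - Q(y)}{c \, \Nm(s_{p})} \in 1 + p^{3} \Z_{p}
  \subseteq (\Z_{p}^{\times})^{2}.
\end{equation}
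Define
\[
  G = \prod_{p \mid RU} p^{\ord_{p} \Nm(s_{p})} \quad \text{ and } \quad
  F = F(z,w) = \frac{n - Q(y)}{cG}.
\]
The polynomial $F$ has integer coefficients. Its values in our range are
positive, less than $n$, and coprime to $RU$. (If $cG = 1$ and $y = 0$, then
$F = n$. This concerns at most one pair $(z,w)$, which we may ignore.) By
\eqref{localnorm}, $FG$ is a local norm from $K$ at every $p \mid RU$, and it
is positive. The product formula for the Hilbert symbol gives
\begin{equation}
\label{parity}
  \chi(F) = 1.
\end{equation}

Call $(z,w)$ \emph{good} if every prime factor of $F$ splits in $K$, some prime
factor of $F$ exceeds $n^{0.501}$, and $2^{\omega(F)} \leq (\log n)^{4}$. Here
$\omega(F)$ is the number of distinct prime factors of $F$.

\begin{lem}
\label{good}
There are $\gg X^{2}/\log n$ good pairs.
\end{lem}
\begin{proof}
Separating the components of $y$ along $f_{1}$ and $f_{2}$ gives
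\begin{equation}
\label{shape}
  4 A_{1} A_{2} c G \, F(z,w) = n' - A_{2} (2A_{1} S z + b_{1})^{2}
  - A_{1} (2A_{2} S w + b_{2})^{2},
\end{equation}
where $b_{i} = B(y_{0}, f_{i})$, and $n'$ is a positive integer less than
$n^{2}$ that does not depend on $z$ or $w$.

Fix a smooth function $\phi \neq 0$ supported in $(0,1)$, with
$0 \leq \phi \leq 1$. Let $\mathcal{A}$ be the sequence of values $F(z,w)$ with
weights $\phi(z/X) \phi(w/X)$, and put $X_{0} = \hat{\phi}(0)^{2} X^{2}$. Let
$g(m)$ be the proportion of pairs modulo $m$ with $m \mid F$. If $p \mid RU$,
then $g(p) = 0$. By \eqref{shape}, for all other primes we have
$g(p) \leq 2/p - 1/p^{2}$, and $g(p) = 1/p + O(1/p^{2})$ unless $p \mid n'$.

We first bound the remainders $E_{m}$. They vanish unless $m$ is coprime to
$RU$. For such squarefree $m$, let
\[
  T(j,k;m) = \sum_{\substack{z, w \bmod m \\ m \mid F(z,w)}}
  e^{2 \pi i (jz + kw)/m}.
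\]
If $m = p$ is prime and $(j,k) \not\equiv (0,0)$, evaluating two Gauss sums
shows that $|T(j,k;p)|$ is the absolute value of a Kloosterman sum, one of
whose arguments is a unit times $A_{2} j^{2} + A_{1} k^{2}$. Also,
$|T(j,k;p)| \leq 2p$ in all cases. Weil's bound and the Chinese remainder
theorem give
\[
  |T(j,k;m)| \leq 2^{\omega(m)} m^{1/2}
  \gcd(m, A_{2} j^{2} + A_{1} k^{2})^{1/2}.
\]
By Poisson summation,
\[
  E_{m} = \frac{X^{2}}{m^{2}} \sum_{(j,k) \neq (0,0)}
  \hat{\phi}\left(\frac{jX}{m}\right) \hat{\phi}\left(\frac{kX}{m}\right)
  T(j,k;m).
\]
For $m$ in a dyadic range $(m_{0}, 2m_{0}]$, all but
$n^{o(1)} m_{0}^{2}/X^{2}$ of the pairs $(j,k)$ make a negligible contribution.
For each remaining pair, $A_{2} j^{2} + A_{1} k^{2}$ is a nonzero integer of
size $n^{O(1)}$, so the gcd has average $n^{o(1)}$ over $m$. Hence, with
$Y = n^{0.66}$,
\begin{equation}
\label{level}
  \sum_{\substack{m < Y \\ m \text{ squarefree}}} |E_{m}|
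  \leq Y^{3/2} n^{o(1)} = n^{0.99 + o(1)}.
\end{equation}
Note that $X^{2} \geq n^{0.998}$.

Next, we check the dimension of the sieve. Let $\mathcal{P}$ be the set of
inert primes, and put $u_{0} = (\log n)^{40}$. Only $O(\log n)$ primes divide
$RUn'$. So \eqref{pnt} and partial summation give
\begin{equation}
\label{mertens}
  \frac{V(u)}{V(v)} = \left(\frac{\log v}{\log u}\right)^{1/2}
  \left(1 + O\left(\frac{1}{\log u}\right)\right)
  \quad \text{ for } v > u \geq u_{0}.
\end{equation}
For $p < u_{0}$ we use $1 - g(p) \geq (1 - 1/p)^{2}$. It follows that
\eqref{dimension} holds with $\kappa \ll (\log\log n)^{3/2}$. Thus
$\eta = o(1)$ whenever the level of the sieve is at least a fixed power of $n$.
It also follows that
\[
  H := X_{0} V(\sqrt{n}) \sqrt{e^{\gamma}/\pi} \gg X^{2}/\log n.
\]

Say that a value $F$ is \emph{sifted} if it has no inert prime factor less than
$\sqrt{n}$. A sifted value has at most one inert prime factor, counted with
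multiplicity. By \eqref{parity}, it has none. The lower bound sieve with
$\sigma = 1.32$ gives
\[
  \mathcal{S}(\mathcal{A}, \sqrt{n}) \geq
  \left(\frac{\log(1.64 + 2\sqrt{0.4224})}{\sqrt{1.32}} + o(1)\right) H
  \geq 0.93 H.
\]

Now let $p = n^{t}$ be a split prime with $t \leq 0.501$, and let
$\mathcal{A}_{p}$ be the subsequence of multiples of $p$. We apply the upper
bound sieve with level $Y/p$ and $v = \min(\sqrt{n}, Y/p)$. Using
\eqref{mertens}, we obtain
\[
  \mathcal{S}(\mathcal{A}_{p}, \sqrt{n}) \leq g(p) H
  \left(\sqrt{\frac{2}{0.66 - t}} + o(1)\right) + \sum_{m < Y/p} |E_{pm}|,
\]
where $m$ runs over squarefree products of inert primes. The moduli $pm$ are
all distinct, so \eqref{level} controls the sum of these remainders over $p$.
By \eqref{pnt}, the sum of $g(p) \log p$ over split $p \leq n^{t}$ is
$\frac{t}{2} \log n + O(\log\log n)$. Therefore
\[
  \sum_{\substack{p \leq n^{0.501} \\ p \text{ split}}}
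  \frac{\log p}{0.98 \log n} \, \mathcal{S}(\mathcal{A}_{p}, \sqrt{n})
  \leq \left(\frac{\sqrt{2}\,(\sqrt{0.66} - \sqrt{0.159})}{0.98} + o(1)\right) H
  \leq 0.60 H.
\]
So the weighted sum over sifted values $F$ of the quantity
\[
  1 - \sum_{p \mid F, \; p \leq n^{0.501}} \frac{\log p}{0.98 \log n}
\]
is at least $0.33H$. This quantity is at most $1$. If it is positive, then
either $F$ has a prime factor larger than $n^{0.501}$, or the radical
${\rm rad}(F)$ is less than $n^{0.98}$.

It remains to discard two sets of pairs. The series
$\sum_{k} k^{-\delta}/{\rm rad}(k)$ converges for every $\delta > 0$, so at
most $n^{0.98 + o(1)}$ integers up to $n$ have radical less than $n^{0.98}$. By
\eqref{shape} and the divisor bound for positive-definite binary forms, each of
them arises from $n^{o(1)}$ pairs. Also, \eqref{level} shows that the weighted
sum of $2^{\omega(F)}$ over all pairs is at most
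\[
  2 \sum_{\substack{m \leq \sqrt{n} \\ m \text{ squarefree}}}
  (g(m) X_{0} + |E_{m}|) \ll X^{2} (\log n)^{2}.
\]
So the pairs with $2^{\omega(F)} > (\log n)^{4}$ have total weight
$O(X^{2}/(\log n)^{2})$. Both sets have weight $o(H)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
We repeat the following trial until it succeeds.
\begin{enumerate}
\item Choose $j$ uniformly with $0 \leq j \leq \lceil \log_{2} X \rceil$, and
then a uniformly random factored integer $m \in (2^{j-1}, 2^{j}]$. The trial
fails unless $m$ is squarefree, coprime to $RU$, and at most $X$.
\item Choose $w$ uniformly with $0 \leq w < X$. For each $p \mid m$, the
polynomial $F(z,w)$ has degree two in $z$ modulo $p$. Choose one of its roots
at random. The trial fails if there is none.
\item Choose $z$ uniformly among the integers $0 \leq z < X$ in the resulting
class modulo $m$.
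\item Remove from $F(z,w)$ all powers of the primes dividing $m$. The trial
succeeds if what remains is prime, and all the prime factors of $F$ split in
$K$.
\end{enumerate}
Let $(z,w)$ be good. Then $F = \ell k$, where $\ell$ is prime and
$k < n^{0.499}$. The probability that a trial selects $m = {\rm rad}(k)$ and
then selects $(z,w)$ is
\[
  \gg \frac{1}{m \log n} \cdot \frac{1}{X} \cdot \frac{1}{2^{\omega(m)}} \cdot
  \frac{m}{X} \geq \frac{1}{X^{2} (\log n)^{5}},
\]
and in this case the trial succeeds. By Lemma~\ref{good}, the expected number
of trials is $O((\log n)^{6})$.

A successful trial gives the factorization of $F$, and hence an ideal
$\mathfrak{a}$ of norm $F$. Let $\mathfrak{b}$ be the ideal whose completion is
$s_{p} O_{p}$ for $p \mid R$ and $O_{p}$ for all other $p$. Choose an ideal
$\mathfrak{u}$ of norm $U$ so that $\mathfrak{abu}$ is principal, and let $s$
be a generator. Then $c \, \Nm(s) = cFG = n - Q(y)$, and $s + y$ has all the
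required properties.
\end{proof}

\section{Orthogonal vectors with factored norms}
\label{frames}

To apply Proposition~\ref{core} to an arbitrary form, we need a plane on which
$Q$ is a multiple of $\Nm$. We must also know every prime at which this plane
fails to split off from the lattice. We begin with two lemmas that produce
factored values.

\begin{lem}
\label{primevalue}
Let $f$ be a positive semidefinite, integer-valued form of rank at least $2$ in
at most $r$ variables, with small coefficients and content $g$. Let $N$ be a
small positive integer. Then we can find a vector $u$ with small entries so
that $f(u) = g\ell$, where $\ell$ is a prime not dividing $N$.
\end{lem}
\begin{proof}
We may assume that $g = 1$. Let $u_{1}$ be a basis vector with
$f(u_{1}) \neq 0$. A nonzero quadratic form modulo $p$ is nonzero on a
proportion at least $(1 - 1/p)^{2}$ of all vectors. So by sampling modulo
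$f(u_{1})$, we can find $u_{2}$ with $f(u_{2})$ coprime to $f(u_{1})$. After
adding $f(u_{1})$ times a basis vector to $u_{2}$ if necessary, the restriction
of $f$ to $\Z u_{1} + \Z u_{2}$ is primitive and positive-definite, with small
discriminant $\Delta$.

Reduce this binary form, and let $x$ be a sufficiently large fixed power of
$\Delta N$. The ellipse $f \leq x$ lies in a box with $O(x/\sqrt{\Delta})$
integer points. Since $h(-\Delta) \ll \sqrt{\Delta} \log \Delta$, \eqref{cheb}
shows that a random point of this box gives a prime not dividing $N$ with
probability $\gg (\log x)^{-2}$.
\end{proof}

\begin{lem}
\label{classes}
Let $\Lambda$ be a lattice with rank between $2$ and $r$, and suppose that
$D(\Lambda)$ and $N$ are small and factored. For some of the primes $p \mid N$,
prescribe a class in $\Q_{p}^{\times}/(\Q_{p}^{\times})^{2}$ that is
represented by $\Lambda \otimes \Q_{p}$. Then we can find a nonzero
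$u \in \Lambda$ so that $Q(u)$ is small, is factored, lies in the prescribed
classes, and has at most one prime factor that does not divide $N D(\Lambda)$.
\end{lem}
\begin{proof}
For each of these primes, find $v_{p} \in \Lambda_{p}$ with $Q(v_{p})$ in the
prescribed class and
$k_{p} = \ord_{p} Q(v_{p}) \leq 2 \, \ord_{p} D(\Lambda) + 3$. Let
$N_{1} = \prod p^{k_{p} + 3}$, and choose $u_{0} \in \Lambda$ congruent to each
$v_{p}$ modulo $p^{k_{p}+3}$. On the lattice $\Z u_{0} + N_{1} \Lambda$ we have
\[
  Q(\lambda u_{0} + N_{1} v) \equiv \lambda^{2} Q(u_{0}) \pmod{N_{1}}.
\]
Its content $g$ divides $N_{1}^{2} D(\Lambda)$ and has $\ord_{p} g = k_{p}$. It
contains $N_{1} \Lambda$, so its reduced Gram matrix is small.
Lemma~\ref{primevalue} gives $u = \lambda u_{0} + N_{1} v$ with
$Q(u) = g \ell$ and $\ell \nmid N$. Then $\ord_{p} Q(u) = k_{p}$, so $\lambda$
is a unit at $p$ and $Q(u)/(\lambda^{2} Q(v_{p})) \in 1 + p^{3} \Z_{p}$.
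\end{proof}

\begin{prop}
\label{frame}
Let $L$ be a lattice of rank $r \geq 4$ whose discriminant $D$ is small and
factored. Suppose that $L$ has $\nu$ anisotropic primes, where
$\nu^{2} \ll \log Z$. In expected time polynomial in $2^{\nu}$, $\log Z$ and
the length of the input, we can find a prime $d \equiv 3 \pmod{8}$ with
$d \leq (2^{\nu} \log Z)^{O(1)}$, and nonzero pairwise orthogonal vectors
$e_{1}, e_{2}, e_{3}, e_{4} \in L$, so that each $Q(e_{i})$ is small and
factored and
\[
  Q(e_{2}) = d \, Q(e_{1}).
\]
\end{prop}
\begin{proof}
We first construct a ternary subspace with few anisotropic primes. By
Lemma~\ref{classes}, choose in turn $u_{1}, u_{2}, u_{3} \in L$, each in the
orthogonal complement of the earlier ones, so that the numbers
$c_{i} = Q(u_{i})$ are small and factored. If $p \mid 2D$ and $L_{p}$ is
isotropic, Witt's theorem shows that $u_{1}^{\perp}$ represents $-c_{1}$ over
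$\Q_{p}$. We require $c_{2}$ to lie in the class of $-c_{1}$ at all of these
primes. Let $T$ be the rational span of the $u_{i}$, and put
$c_{0} = c_{1} c_{2} c_{3}$. At most three prime factors of $c_{0}$ fail to
divide $2D$. Hence $T$ has at most $\nu + 3$ anisotropic primes.

By \eqref{pnt}, there is a prime $d \equiv 3 \pmod{8}$ of the stated size so
that all of these primes are inert in $K = \Q(\sqrt{-d})$. We find it by
exhaustive search.

The space $T$ with the form $c_{0} Q$ is the trace zero subspace of a
quaternion algebra $\BB$ with its reduced norm. Here the $u_{i}$ anticommute,
$u_{i}^{2} = -c_{0} c_{i}$, and $u_{1} u_{2} = c_{1} c_{2} u_{3}$. The lattice
$\OO = \Z + \Z u_{1} + \Z u_{2} + \Z u_{3}$ is an order with small factored
discriminant. The primes that ramify in $\BB$ are the anisotropic primes of
$T$, so $K$ embeds in $\BB$. (See \cite{Voight} for the facts we use about
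quaternion algebras.)

Next, we compute an embedding, following the proof of the Hasse--Minkowski
theorem in Chapter IV of \cite{Serre}. For each $p \mid 2dc_{0}$, the two forms
\[
  c_{0} c_{1} x_{1}^{2} + c_{0} c_{2} x_{2}^{2} \quad \text{ and } \quad
  d x_{0}^{2} - c_{0} c_{3} x_{3}^{2}
\]
represent a common square class over $\Q_{p}$, because their difference is
isotropic. Lemma~\ref{classes} gives a factored value $t > 0$ of the first form
that lies in these classes and has at most one prime factor not dividing
$2dc_{0}$. The second form represents $t$ at every place with at most one
exception, and so it represents $t$ over $\Q$. Solving this conic, we obtain
$x = (x_{1} u_{1} + x_{2} u_{2} + x_{3} u_{3})/x_{0} \in \BB$ with
$x^{2} = -d$.

Let $k$ be the least positive integer with $kx \in \OO$. We may be unable to
factor $k$, so we replace $x$ by a conjugate, in the spirit of the passage to
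an ideal of prime norm in \cite{KLPT}. Let $I = \OO + \OO x$. If
$\gamma = \alpha + \beta x$ with $\alpha, \beta \in \OO$, then
\begin{align*}
  k \, \nrd(\gamma) &= k \, \nrd(\alpha) + kd \, \nrd(\beta)
  + \trd(\beta (kx) \overline{\alpha}) \in \Z,\\
  \gamma (kx) \overline{\gamma} &= \alpha (kx) \overline{\alpha}
  + kd (\alpha \overline{\beta} - \beta \overline{\alpha})
  + d \beta (kx) \overline{\beta} \in \OO.
\end{align*}

We claim that the discriminant of $I$, with the form $k \, \nrd$, divides
$D(\OO)^{6}$. Let $\OO'$ be a maximal order containing $\OO$, with index $\mu$.
Let $k'$ be the least positive integer with $k'x \in \OO'$, so that
$k' \mid k \mid \mu k'$. If $p \mid k'$, then $x$ is integral but is not in
$\OO'_{p}$. So $\BB$ is split at $p$ and $\OO'_{p} \cong M_{2}(\Z_{p})$. The
matrix $k'x$ is not divisible by $p$, and its determinant is divisible by
$k'^{2}$. Its Smith normal form shows that $\OO'$ has index $k'^{2}$ in
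$I' = \OO' + \OO' x$. The sublattice $\mu I'$ of $I$ therefore has discriminant
$\mu^{8} (k/k')^{4} D(\OO')$. This divides $\mu^{12} D(\OO')$, which proves the
claim.

By Lemma~\ref{classes}, we can now find $\gamma \in I$ so that
$k \, \nrd(\gamma)$ is small and factored. Put
$e_{3} = \gamma (kx) \overline{\gamma}$. This has trace zero, so it lies in
$\Z u_{1} + \Z u_{2} + \Z u_{3} \subseteq L$, and
\[
  c_{0} Q(e_{3}) = d \, (k \, \nrd(\gamma))^{2}.
\]
The orthogonal complement of $e_{3}$ in $\Z u_{1} + \Z u_{2} + \Z u_{3}$ is a
binary lattice with small factored discriminant. Choose $e_{1}$ in it by
Lemma~\ref{classes}, and let $e_{2}$ generate the orthogonal complement of
$e_{1}$ there. Comparing determinants shows that $Q(e_{1}) Q(e_{2})$ is $d$
times a square. After multiplying $e_{1}$ and $e_{2}$ by small factored
integers, we have $Q(e_{2}) = d \, Q(e_{1})$.

Finally, $L \cap T^{\perp}$ has small factored discriminant. We take $e_{4}$ to
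be a generator of it if $r = 4$, and use Lemma~\ref{classes} if $r > 4$.
\end{proof}

\section{Proof of Theorem~\ref{strong}}
\label{pfofstrong}

Let $L = \Z^{r}$ and $Z = n^{1/C}$, so that $Z \geq 2^{\nu^{2}} q/\epsilon$.
Take $d$ and $e_{1}, \ldots, e_{4}$ from Proposition~\ref{frame}, and note that
$(\log d)^{2} \ll \log Z$. We identify $P = \Q e_{1} + \Q e_{2}$ with $K$ by
sending $e_{1}$ to $1$ and $e_{2}$ to $\sqrt{-d}$. Then $Q(s) = c \, \Nm(s)$ on
$P$, where $c = Q(e_{1})$. Let $M = L \cap P^{\perp}$ and $T = P + \Q e_{3}$.

Let $N$ be $2q \, Q(e_{1}) Q(e_{2}) Q(e_{3}) Q(e_{4})$ times a power of $2$. We
choose this power so that $N$ is small, but exceeds $4/\epsilon$,
$\exp((\log d)^{2})$, and the sum of the lengths of a reduced basis of $M$. The
orthogonal projection of $NL$ to $\Q e_{i}$ lies in $\Z e_{i}$. The
discriminants of $\Z e_{1} + \Z e_{2}$ and of $M$ divide $N$. For $p \nmid N$
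we have the orthogonal decomposition
\begin{equation}
\label{split}
  L_{p} = O_{p} \oplus \Z_{p} e_{3} \oplus (L \cap T^{\perp})_{p}.
\end{equation}

{\bf Step 1}: Local solutions.

We claim that for each $p \mid N$ we can find a solution
$s_{p} + y_{p} \in L_{p}$ of $Q = n$, with $s_{p} \in P \otimes \Q_{p}$ and
$y_{p} \in P^{\perp} \otimes \Q_{p}$, so that
\begin{equation}
\label{target}
  s_{p} + y_{p} \equiv a \pmod{q L_{p}} \quad \text{ and } \quad
  \ord_{p} Q(s_{p}) \leq 11 \, \ord_{p} N.
\end{equation}

There is a primitive solution $x_{p} \equiv a \pmod{qL_{p}}$. This follows from
Lemma~\ref{hensel} if $p \mid q$, and otherwise from the fact that $L_{p}$ is
unimodular. Write $N x_{p} = s + y$ with $s \in \Z_{p} e_{1} + \Z_{p} e_{2}$
and $y \in M_{p}$, and let $t = \ord_{p} N$. At least one of $s$ and $y$ is not
divisible by $p^{t+1}$ in its lattice. Suppose that this is true of $y$. Since
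\[
  Q(s + N^{6} e_{1}) - 2Q(s) + Q(s - N^{6} e_{1}) = 2N^{12} Q(e_{1}),
\]
one of the three vectors on the left, say $s'$, has
$\ord_{p} Q(s') \leq 13t$. Lemma~\ref{hensel} with $i = 3t$ gives
$y' \equiv y \pmod{N^{3} M_{p}}$ with $Q(s') + Q(y') = N^{2} n$.

In the other case, we choose $y'$ among $y$ and $y \pm N^{6} e_{3}$ so that
$\ord_{p}(N^{2} n - Q(y')) \leq 13t$, and we adjust $s$ by Lemma~\ref{hensel}.
In both cases $(s' + y')/N$ satisfies \eqref{target}.

At the real place, we rotate $\sqrt{n} \, \xi/|\xi|$ toward $P$ by an angle of
at most $\epsilon/2$. This gives a real solution $s_{\infty} + y_{\infty}$
within $\epsilon \sqrt{n}/2$ of it, with
$|s_{\infty}| \geq \epsilon \sqrt{n}/4 \geq \sqrt{n}/N$.

{\bf Step 2}: Auxiliary primes.

Let
\[
  \mathcal{G} = \prod_{p \mid N, \; p \neq d}
  \Z_{p}^{\times}/(\Z_{p}^{\times})^{2}.
\]
A nontrivial character $\psi$ of $\mathcal{G}$ is a Dirichlet character whose
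conductor divides $8N$ and is prime to $d$. So $\psi$, $\chi$ and $\psi\chi$
are nonprincipal. By \eqref{pnt}, there is a split prime
$\ell \leq (\log n)^{O(1)}$ with $\ell \nmid nN$ and $\psi(\ell) = -1$. Hence
the split primes of this size that do not divide $nN$ generate $\mathcal{G}$.

Choose a basis $\ell_{1}, \ldots, \ell_{k}$ of $\mathcal{G}$ from among these
primes. Their product is small, because
$k \leq \omega(N) + 1 \ll \log Z/\log\log Z$ and $\log n \leq (\log Z)^{2}$.
Take $U$ coprime to $nN$ from Lemma~\ref{multiplier}, and put
\[
  W = \ell_{1} \cdots \ell_{k} U^{2}.
\]

Again by \eqref{pnt}, there is a prime $\ell_{0} \leq (\log n)^{O(1)}$, not
dividing $nNW$, modulo which $n \, Q(e_{4})$ is a square. Let $m$ be a small
power of $\ell_{0}$ with $m^{2} \gg_{r} N^{8C_{1}}$. The number $m^{2}$ will be
the denominator of our rotation.

For $p \mid Wm$, put $s_{p} = Wm^{2} \in O_{p}$. Choose
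$y_{p} \in \Z_{p} e_{3} + \Z_{p} e_{4}$ with $Q(s_{p} + y_{p}) = n$. This is
possible because $p \nmid nN$. For $p = \ell_{0}$, we may and do choose
$y_{p} \in \Z_{p} e_{4}$.

{\bf Step 3}: A rational solution.

We apply Proposition~\ref{core} to these local solutions, with $f_{1} = e_{3}$,
$f_{2} = e_{4}$ and $R = (NWm)^{20}$. Since $R$ is small, this is allowed if
$C$ is large. We obtain $s + y$ with $Q(s+y) = n$ and with the following two
properties.
\begin{enumerate}
\item[(a)] For every $p \nmid N$, we have $s \in W O_{p}$ and $y \in M_{p}$.
\item[(b)] The projection of $s + y$ to $T$ lies in $m^{2} L_{\ell_{0}}$.
\end{enumerate}

If $p \mid N$, then $Q(y) \equiv Q(y_{p}) \pmod{N^{19} \Z_{p}}$. By
\eqref{target}, $Q(s)/Q(s_{p})$ lies in $1 + N^{8} \Z_{p}$, and so it is the
square of an element of $1 + N^{7} \Z_{p}$. We multiply $s_{p}$ by this
element. In the same way, we multiply $s_{\infty}$ by a positive scalar to give
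it the length of $s$, which moves it by at most $2\sqrt{n}/N^{19}$. We now have
\begin{gather}
\label{finite}
  s_{p} + y \in a + q L_{p} \quad \text{ for } p \mid N,\\
\label{real}
  \left| \frac{s_{\infty} + y}{\sqrt{n}} - \frac{\xi}{|\xi|} \right|
  \leq \frac{\epsilon}{2} + \frac{3}{N^{19}}.
\end{gather}
For $p \mid N$, the ratio $s_{p}/s$ is a unit of norm one in $O_{p}$. It
remains to rotate $s$ to the vectors $s_{p}$ and $s_{\infty}$.

{\bf Step 4}: Removing the spinor norm.

Replacing $s$ by $-s$ if necessary, we may assume that
$s_{d}/s \equiv 1 \pmod{\sqrt{-d}}$. For each $p \mid N$ we can then write
$s_{p}/s = \beta_{p}/\overline{\beta}_{p}$ with $\beta_{p} \in O_{p}^{\times}$.
For $p \neq d$ this is Hilbert's Theorem 90 for the units of an unramified
algebra. For $p = d$ we take $\beta_{d} = 1 + s_{d}/s$.

The norms $\Nm(\beta_{p})$ define an element of $\mathcal{G}$. Choose an ideal
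$\mathfrak{l}$ whose norm divides $\ell_{1} \cdots \ell_{k}$ and maps to this
element. Since $h$ is odd, there is an ideal $\mathfrak{u}$ of norm $U$ so that
$\mathfrak{l} \mathfrak{u}^{2}$ is principal, say with generator $\pi$. We
replace $s$ by $s \pi/\overline{\pi}$. Since $\Nm(\pi) \mid W$, property (a)
shows that we still have $s + y \in L_{p}$ for all $p \nmid N$. Property (b) is
unchanged.

The effect is to replace $\beta_{p}$ by $\beta_{p}/\pi$, whose norm is the
square of a unit. (For $p = d$, the norm of every unit is a square.) Dividing
$\beta_{p}/\pi$ by a square root of its norm, we get
$\zeta_{p} \in O_{p}^{\times}$ with
\[
  \Nm(\zeta_{p}) = 1 \quad \text{ and } \quad s_{p} = \zeta_{p}^{2} s.
\]
Choose a complex number $\zeta_{\infty}$ with
$s_{\infty} = \zeta_{\infty}^{2} s$. It also has norm one.

{\bf Step 5}: The rotation.

Let $b = Q(e_{2}) Q(e_{3})$. Let $\BB = K + Kj$ be the quaternion algebra with
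$j^{2} = -b$ and $j\lambda = \overline{\lambda} j$ for $\lambda \in K$, and let
$\OO$ be the order $O + Oj$. The map
\[
  \iota(\lambda + z e_{3}) = \lambda j + z \, Q(e_{3}) \sqrt{-d}
  \qquad (\lambda \in K, \; z \in \Q)
\]
identifies $T$ with the trace zero subspace of $\BB$, and
$\nrd \circ \iota = d \, Q(e_{3}) Q$. If $\zeta \in K$ has norm one, then
conjugation by $\zeta$ fixes $e_{3}$ and acts on $P$ as multiplication by
$\zeta^{2}$. The same holds over every completion of $\Q$.

We apply Proposition~\ref{core} a second time, to the equation
\[
  \nrd(\lambda + \mu j) = b \, \Nm(\mu) + \Nm(\lambda) = m^{2}.
\]
Here $\mu$ plays the role of $s$, and the lattice $M$ is $O$ with its norm
form. We take $f_{1} = 1$, $f_{2} = \sqrt{-d}$ and $R = N^{8}$. The local data
are
\[
  \mu_{p} = N^{4}, \qquad
  \lambda_{p} = m \zeta_{p} \sqrt{1 - bN^{8}/m^{2}}, \qquad
  \lambda_{\infty} = (1 - N^{-8}) m \zeta_{\infty},
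\]
where the square root is taken in $1 + N^{7} \Z_{p}$. We obtain
$\alpha = \lambda + \mu j \in \OO$ with
\[
  \nrd(\alpha) = m^{2} \quad \text{ and } \quad
  \alpha/m \equiv \zeta_{p} \pmod{N^{4} \OO_{p}} \text{ for } p \mid N.
\]
Moreover $|\lambda/m - \zeta_{\infty}| \leq 2N^{-8}$, and so
\begin{equation}
\label{close}
  \nrd(\alpha/m - \zeta_{\infty})
  = 2 - 2 \, {\rm Re}(\lambda \overline{\zeta}_{\infty}/m) \leq 4N^{-8}.
\end{equation}

Let $\rho$ be the isometry of $L \otimes \Q$ that is the identity on
$T^{\perp}$, and that acts on $\iota(T)$ by
$v \mapsto \alpha v \overline{\alpha}/m^{2}$. The algorithm returns
\[
  x = \rho(s + y).
\]
Then $Q(x) = n$, and we check the other conditions one place at a time.

If $p \nmid N$, then $\iota$ maps $O_{p} \oplus \Z_{p} e_{3}$ onto the trace
zero part of $\OO_{p}$. By \eqref{split}, we have $x \in L_{p}$ for
$p \neq \ell_{0}$. The same holds for $p = \ell_{0}$ because of (b).

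If $p \mid N$, let $v$ and $v_{p}$ be the images under $\iota$ of the
projections of $s + y$ and $s_{p} + y$ to $T \otimes \Q_{p}$. Then
$v_{p} = \zeta_{p} v \overline{\zeta}_{p}$. By \eqref{finite},
$v_{p} \in N^{-1} \OO_{p}$, and so $v \in N^{-1} \OO_{p}$. Hence
\[
  \alpha v \overline{\alpha}/m^{2} - v_{p} \in N^{3} \OO_{p}.
\]
The trace zero part of $\OO_{p}$ corresponds under $\iota$ to a subset of
$N^{-1} L_{p}$. So $x - (s_{p} + y) \in N^{2} L_{p}$, and \eqref{finite} gives
$x \in a + qL_{p}$.

Thus $x \in L$ and $x \equiv a \pmod{q}$. Finally, \eqref{close} gives
$|x - (s_{\infty} + y)| \leq 4\sqrt{n}/N^{4}$. Together with \eqref{real} and
$N > 4/\epsilon$, this proves the required inequality.

Every step takes expected time polynomial in $d$ and the length of the input,
and $d \leq (2^{\nu} \log n)^{O(1)}$. This completes the proof of
Theorem~\ref{strong}. \qed

\section{Proofs of Theorems~\ref{main} and \ref{linear}}
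\label{pfofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p \mid 2D$ and $k = \ord_{p} D$. Since $Q$ is isotropic at $p$, it
primitively represents every multiple of $p^{2k+2}$ over $\Z_{p}$. It follows
that it primitively represents $n/p^{2j}$ for some $j \leq k$. So we can write
$n = n_{0} g^{2}$ with $g \mid D$, and find a vector $a$ that is primitive at
every $p \mid 2D$ and has $Q(a) \equiv n_{0} \pmod{(2D)^{4}}$. We apply
Theorem~\ref{strong} to $n_{0} \geq n/D^{2}$ with $q = 2D$ and $\epsilon = 1$,
and multiply the result by $g$.
\end{proof}

For the linear bound we follow Watson \cite{Watson} in working with a
sublattice of rank five spanned by short vectors. The new difficulty is that we
must be able to factor its discriminant.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $b_{1}, \ldots, b_{r}$ be a reduced basis of $L = \Z^{r}$, ordered so that
the numbers $m_{i} = Q(b_{i})$ are non-decreasing. Put
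$k = \lceil r/2 \rceil + 3$ and $Z = 3m_{k}$, and let $L'$ be the span of
$b_{1}, \ldots, b_{k}$. If $p \nmid 2D$, then $Q$ is nondegenerate on $L/pL$.
So its rank on $L'/pL'$ is at least $2k - r \geq 6$.

We choose $u_{1}, \ldots, u_{5} \in L'$ in turn, with small norms, so that the
discriminant $\Delta_{i}$ of the span of $u_{1}, \ldots, u_{i}$ is nonzero and
factored. Put $\Delta_{0} = 1$, and suppose that $u_{1}, \ldots, u_{i}$ have
been chosen. The Gram determinant of $u_{1}, \ldots, u_{i}, u$ is a positive
semidefinite quadratic form in $u \in L'$, with small coefficients and rank
$k - i \geq 2$. It is nonzero modulo every prime $p \nmid 2D\Delta_{i}$. We can
therefore factor its content, and Lemma~\ref{primevalue} gives $u_{i+1}$. Let
$J$ be the span of $u_{1}, \ldots, u_{5}$, and let $\Delta = D(J)$. This number
is small and factored, and it is even because $J$ has odd rank.

Let $p \mid \Delta$ and $t = \ord_{p} \Delta$. We claim that we can find
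$x_{p} \in L_{p}$ with $Q(x_{p}) = n$ and $\ord_{p} B(x_{p}, u_{j}) \leq 7t$
for some $j$. If $\ord_{p} n \geq 2t + 2$, we take a primitive solution in the
isotropic lattice $J_{p}$. Otherwise $\ord_{p} n \leq 3t$. Find $x' \in L$ with
$Q(x') \equiv n \pmod{p^{6t}}$, and choose $i$ and $j$ with
$\ord_{p} B(u_{i}, u_{j}) \leq t$. One of $x'$ and $x' + \Delta^{6} u_{i}$
satisfies the required inequality. Its norm is $n$ times the square of a unit,
so a unit multiple of it will do.

Choose $v \in L$, with coordinates in $[0, \Delta^{100})$ in the basis $b_{i}$,
so that $v \equiv x_{p} \pmod{\Delta^{100} L_{p}}$ for all $p \mid \Delta$.
Then
\[
  Q(v) \equiv n \pmod{\Delta^{100}} \quad \text{ and } \quad
  Q(v) \ll_{r} \Delta^{200} m_{r}.
\]
Let $y_{0} \in J$ be $\Delta$ times the orthogonal projection of $v$ to
$J \otimes \Q$. Since $B(y_{0}, u_{j}) = \Delta B(v, u_{j})$, we can write
$y_{0} = ga$, where $g \mid \Delta^{8}$ and $a \in J$ is primitive at every
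$p \mid \Delta$. Put
\[
  n_{1} = Q(a) + \frac{\Delta^{2}}{g^{2}} (n - Q(v)).
\]
This is an integer congruent to $Q(a)$ modulo $(2\Delta)^{4}$.

There is an absolute constant $C_{2}$ so that if
$n \gg_{r} m_{r} m_{k}^{C_{2}}$, then $n_{1}$ is large enough to apply
Theorem~\ref{strong} to $J$ with $q = 2\Delta$. We obtain $x_{1} \in J$ with
$Q(x_{1}) = n_{1}$ and $x_{1} \equiv a \pmod{\Delta J}$. The vector
\[
  x = v + \frac{g}{\Delta} (x_{1} - a)
\]
lies in $L$. It has the same component orthogonal to $J$ as $v$, and its
projection to $J \otimes \Q$ is $g x_{1}/\Delta$. Hence
\[
  Q(x) = Q(v) + \frac{g^{2}}{\Delta^{2}} (n_{1} - Q(a)) = n.
\]
Finally, if $r$ is so large that $r - k \geq C_{2}$, then
$m_{r} m_{k}^{C_{2}} \leq m_{k} m_{k+1} \cdots m_{r} \ll_{r} D$.
\end{proof}

We now show that the exponent in Theorem~\ref{linear} is best possible.

\begin{proof}[Proof of Proposition~\ref{hard}]
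Given positive integers $\alpha$, $\beta$ and $\gamma$, it is NP-complete to
decide whether $x^{2} \equiv \alpha \pmod{\beta}$ has a solution with
$0 \leq x \leq \gamma$, even when $\beta$ is factored \cite{MA}. Let
$u > \beta$ be a power of the least prime not dividing $\beta$. Choose
$n_{0} \equiv u\alpha \pmod{\beta}$ with
$u\gamma^{2} \leq n_{0} < u\gamma^{2} + \beta$. By the four-square theorem, the
congruence has such a solution if and only if $n_{0}$ is represented by
\[
  Q_{0} = u x^{2} + \beta (y_{1}^{2} + \cdots + y_{r-2}^{2}).
\]
Take $k$ with $4^{k} > n_{0}$, and put $Q = 3Q_{0} + 4^{k} w^{2}$ and
$n = 4^{k} + 3n_{0}$. In any representation of $n$ we have $3 \nmid w$ and
$w^{2} < 4$. So $Q$ represents $n$ if and only if $Q_{0}$ represents $n_{0}$.
The discriminant $D$ of $Q$ is factored, and it is $4^{k}$ times a number that
does not depend on $k$. Hence $n \geq D^{\theta}$ for a value of $k$ that is
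polynomial in the length of the input.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
If $n$ is represented, then for some $g$ composed of primes dividing $2D$, the
integer $n/g^{2}$ is represented by a vector that is primitive at all of these
primes. Since $Q$ is fixed, there are only $(\log n)^{O(1)}$ candidates for
$g$, and we try each one. If $n/g^{2}$ is large enough for
Theorem~\ref{strong}, we look for a primitive solution modulo $(2D)^{4}$, and
apply that theorem if there is one. Otherwise $n/g^{2}$ is bounded in terms of
$Q$, and we search directly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Agrawal, N. Kayal, and N. Saxena, \emph{PRIMES is in P},
Ann. of Math. (2) \textbf{160} (2004), 781--793.

\bibitem{Bach} E. Bach, \emph{How to generate factored random numbers},
SIAM J. Comput. \textbf{17} (1988), 179--193.

\bibitem{BH} M. Bhargava and J. Hanke, \emph{Universal quadratic forms and the
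290-theorem}, preprint.

\bibitem{BD} T. D. Browning and R. Dietmann, \emph{On the representation of
integers by quadratic forms}, Proc. Lond. Math. Soc. (3) \textbf{96} (2008),
389--416.

\bibitem{CPP} E. Carvalho Pinto and C. Petit, \emph{Better path-finding
algorithms in LPS Ramanujan graphs}, J. Math. Cryptol. \textbf{12} (2018),
191--202.

\bibitem{Cohen} H. Cohen, \emph{A course in computational algebraic number
theory}, Grad. Texts in Math., vol. 138, Springer, 1993.

\bibitem{CR} J. E. Cremona and D. Rusin, \emph{Efficient solution of rational
conics}, Math. Comp. \textbf{72} (2003), 1417--1441.

\bibitem{DH} C. Dubey and T. Holenstein, \emph{Sampling a uniform solution of a
quadratic equation modulo a prime power}, APPROX/RANDOM 2014, LIPIcs, vol. 28,
643--653.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group
theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

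\bibitem{Hooley} C. Hooley, \emph{On the greatest prime factor of a quadratic
polynomial}, Acta Math. \textbf{117} (1967), 281--299.

\bibitem{IwHalf} H. Iwaniec, \emph{The half dimensional sieve}, Acta Arith.
\textbf{29} (1976), 69--95.

\bibitem{IwRosser} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36}
(1980), 171--202.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ., vol. 53, 2004.

\bibitem{Kloosterman} H. D. Kloosterman, \emph{On the representation of numbers
in the form $ax^{2} + by^{2} + cz^{2} + dt^{2}$}, Acta Math. \textbf{49}
(1926), 407--464.

\bibitem{KLPT} D. Kohel, K. Lauter, C. Petit, and J.-P. Tignol, \emph{On the
quaternion $\ell$-isogeny path problem}, LMS J. Comput. Math. \textbf{17}
(2014), 418--432.

\bibitem{MA} K. L. Manders and L. Adleman, \emph{NP-complete decision problems
for binary quadratics}, J. Comput. System Sci. \textbf{16} (1978), 168--184.

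\bibitem{QRH} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane ${\rm Re}\, s > 7/8$}, preprint, September 2026,
{\tt github.com/openai/math}.

\bibitem{PLQ} C. Petit, K. Lauter, and J.-J. Quisquater, \emph{Full
cryptanalysis of LPS and Morgenstern hash functions}, Security and Cryptography
for Networks, Lecture Notes in Comput. Sci., vol. 5229, Springer, 2008,
263--277.

\bibitem{RS} M. O. Rabin and J. O. Shallit, \emph{Randomized algorithms in
number theory}, Comm. Pure Appl. Math. \textbf{39} (1986), S239--S256.

\bibitem{RoSe} N. J. Ross and P. Selinger, \emph{Optimal ancilla-free
Clifford+$T$ approximation of $z$-rotations}, Quantum Inf. Comput. \textbf{16}
(2016), 901--953.

\bibitem{Rouse} J. Rouse, \emph{Quadratic forms representing all odd positive
integers}, Amer. J. Math. \textbf{136} (2014), 1693--1745.

\bibitem{Sardari} N. T. Sardari, \emph{Complexity of strong approximation on
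the sphere}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Grad. Texts in
Math., vol. 7, Springer, 1973.

\bibitem{Simon} D. Simon, \emph{Solving quadratic equations using reduced
unimodular quadratic forms}, Math. Comp. \textbf{74} (2005), 1531--1543.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{A unified and improved Chebotarev
density theorem}, Algebra Number Theory \textbf{13} (2019), 1039--1068.

\bibitem{Voight} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math.,
vol. 288, Springer, 2021.

\bibitem{Watson} G. L. Watson, \emph{Quadratic Diophantine equations},
Philos. Trans. Roy. Soc. London Ser. A \textbf{253} (1960), 227--254.

\bibitem{Wes} B. Wesolowski, \emph{The supersingular isogeny path and
endomorphism ring problems are equivalent}, Proceedings of the 62nd IEEE
Symposium on Foundations of Computer Science (FOCS 2021), 1100--1111.

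\end{thebibliography}

\end{document}
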